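\documentclass[aps,prc,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Pseudoscalar and Scalar Meson Photoproduction Constrained by Exact Naturality Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

%---------------------- ABSTRACT -----------------------------
\begin{abstract}
Natural parity exchange gives beam asymmetries $\Sigma=+1$ in $\vec\gamma p\to\pi^0p$ and $\Sigma=-1$ in $\vec\gamma p\to a_0^0p$ only asymptotically. We derive the rule that holds at every energy, for any sum of natural parity poles and cuts. It fixes one combination of the double polarization observables $\mathbb{E}$ and $\mathbb{F}$, with no parameters, from the energy dependence of $\Sigma$ and $d\sigma/dt$. We prove that this relation and $\mathbb{P}=\mathbb{T}$ exhaust what natural parity implies for beam and target observables. A second exact relation allows arbitrary $b_1$ and $h_1$ exchange, and an optimal inequality connects reflectivity to naturality for mesons of any spin. Standard Reggeized vector exchange violates the first relation by a factor $\alpha(t)$, while a strictly natural $\omega$ exchange can reverse the sign of $\Sigma$ near $-t=0.5~\mathrm{GeV^2}$. Under stated assumptions, we also bound the change of the $\pi^0$ asymmetry between the GlueX and SLAC energies without a fit.
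\end{abstract}

\maketitle

%---------------------- Introduction -------------------------
The search for new light mesons depends on knowing how the familiar ones are produced. Polarized photons are valuable for this purpose because they distinguish natural from unnatural parity exchange.

That distinction goes back to Stichel's theorem~\cite{Stichel} and its extensions~\cite{Ader,Thews}, which hold to leading order in $s$. It guides the Regge analyses of pseudoscalar~\cite{GO,Yu,MFS,KOT,JPAC18} and scalar~\cite{DK,Gutsche} photoproduction and the interpretation of GlueX data~\cite{GlueX17,GlueX25}. Current partial wave work uses it in the same asymptotic form~\cite{JPAC19,Mathieu26}. At finite energy, Ravndal proved an exact theorem for two special configurations of the initial and final nucleon spins~\cite{Ravndal}, and Ref.~\cite{Gutsche} kept the full kinematics for spin-1 vertices. In general, subleading terms mix the two naturalities in a way that depends on the exchanged spin~\cite{GGLMZ}.

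The closest study is that of Strakovsky \textit{et al.}~\cite{Strak}. They argued that $\Sigma$ has opposite signs for $\pi^0$ and $a_0(980)$, and predicted $\mathbb{E}$, $\mathbb{F}$, $\mathbb{G}$, and $\mathbb{H}$ at $E_\gamma=8.7~\mathrm{GeV}$ in two Regge models. Their fits could not accommodate both the SLAC dip in $\Sigma$~\cite{SLAC} and the GlueX data~\cite{GlueX17}.

Our goal is to replace the asymptotic sign rule by conditions that are exact, necessary, and sufficient. The dependence on the exchanged spin can be eliminated by a single derivative with respect to energy. To our knowledge, the resulting Eqs.~(\ref{eq:main}), (\ref{eq:recoil}), and (\ref{eq:ineq}) are new.

%---------------------- Statements ---------------------------
Let $M$ and $\mu$ be the proton and meson masses. We fix $t<0$ and write $Q=\sqrt{-t}$, $B=\sqrt{4M^2-t}$, and $\nu=E_\gamma-(\mu^2-t)/4M$. The energy variable is
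\begin{equation}\label{eq:z}
 z=\cosh\xi=\frac{4M\nu Q}{B(\mu^2-t)} \>,
\end{equation}
and $\theta$ is the laboratory angle between the recoil proton and the beam,
\begin{equation}\label{eq:theta}
 \cos\theta=\frac{B+Qz}{Bz+Q}\>,\qquad
 \sin\theta=\frac{2M\sinh\xi}{Bz+Q}\>.
\end{equation}
We put $I=E_\gamma^2\,d\sigma/dt$, with $\eta=+1$ for a pseudoscalar and $\eta=-1$ for a scalar. The target asymmetry is $\mathbb{T}$ and the recoil polarization is $\mathbb{P}$. Equation~(\ref{eq:xs}) fixes the signs.

Three families can be exchanged: the natural one ($J^{PC}=1^{--},3^{--},\dots$; $\rho$ and $\omega$), the unnatural $N\bar N$ singlet ($1^{+-},3^{+-},\dots$; $b_1$ and $h_1$), and the unnatural triplet ($2^{--},4^{--},\dots$). On a finite closed energy interval with $z>1$, we say that an amplitude is built from given families if it is a uniform limit of sums of their exchanges, with arbitrary complex couplings. This includes all Regge poles, daughters, and cuts of the corresponding partial waves. An absorptive cut generally contributes to more than one family.

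We prove three statements (see Appendix). In the converse parts, the given functions are assumed continuously differentiable.
\begin{enumerate}
\item \textit{Exchange of one naturality, $n=\pm1$.} At every energy, $\mathbb{P}=n\mathbb{T}$ and
\begin{multline}\label{eq:main}
 \mathbb{E}\cos\theta+\mathbb{F}\sin\theta\\
 =\frac{1}{2I}\frac{d}{dz}\Big[(z^2-1)\,I\,(1-n\eta\Sigma)\Big]\>.
\end{multline}
Conversely, suppose that the observables of some amplitude obey these two relations on an interval where $n\eta\Sigma<1$. Then an amplitude of pure naturality $n$ reproduces all eight of $I$, $\Sigma$, $\mathbb{T}$, $\mathbb{P}$, $\mathbb{E}$, $\mathbb{F}$, $\mathbb{G}$, and $\mathbb{H}$. It is unique up to an energy-independent phase.

\item \textit{Natural exchange plus arbitrary singlet exchange.} Take $\hat z$ along the laboratory recoil momentum and $\hat x$ perpendicular to it in the reaction plane. Let $\mathbb{K}$ be the recoil polarization along $\hat z$ for photon helicity $+1$, and $\mathbb{D}_{ij}$ the target-to-recoil spin transfer. Then
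\begin{multline}\label{eq:recoil}
 \mathbb{E}\cos\theta+\mathbb{F}\sin\theta+\mathbb{K}
 =\frac{1}{2I}\frac{d}{dz}\Big[(z^2-1)\,I\\
 \times(1-\eta\Sigma+\mathbb{D}_{xx}-\mathbb{D}_{zz})\Big]\>.
\end{multline}
Conversely, if this holds and the quantity in square brackets has no zero, all 16 observables are reproduced without triplet exchange.

\item \textit{Mesons of any spin $\ell$.} For a $C=+1$ meson, let $I_m^\pm$ be the parts of $I$ with reflectivity $\pm$ and Gottfried--Jackson projection $m$, in the reflectivity convention of Ref.~\cite{JPAC19}. For $\ell=0$, $I_0^\pm=I(1\pm\eta\Sigma)/2$. Natural exchange implies, for any two energies $\xi_1<\xi_2$,
\begin{equation}\label{eq:ineq}
 \left|\Big[\sinh\xi\sqrt{I_m^-}\,\Big]_{\xi_1}^{\xi_2}\right|
 \le|1-m|\int_{\xi_1}^{\xi_2}\!\!\sqrt{I_m^+}\,d\xi\>,
\end{equation}
and $I_1^-=0$. For $m\ne1$, any positive functions $I_m^\pm$ that obey Eq.~(\ref{eq:ineq}) throughout the interval arise from natural exchange. The inequality therefore cannot be improved. It also holds for the sums over $m$, with $|1-m|$ replaced by $\ell+1$.
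\end{enumerate}

The conditions $\mathbb{P}=n\mathbb{T}$ and $I_1^-=0$ express the familiar absence of mixing when one $t$-channel vertex has zero net helicity. The new content lies in the derivative relations and their converses. The Fierz identities~\cite{CT}, by contrast, hold for every amplitude and involve only one energy.

The left side of Eq.~(\ref{eq:main}) is a single measurement: a circularly polarized beam on a target polarized along the recoil direction. The corresponding measurement with a linearly polarized beam gives, for $n=+1$,
\begin{equation}\label{eq:phase}
 \mathbb{G}\cos\theta+\mathbb{H}\sin\theta
 =-\eta\,(z^2-1)(1-\eta\Sigma)\,\frac{d\delta}{dz}\>.
\end{equation}
Here $\delta$ is the phase of the amplitude for the photon polarization that Stichel's theorem forbids. Natural parity thus makes the energy dependence of the overall phase observable.

Item 3 gives the best possible rate in Stichel's theorem. If $\ell=0$ and $I_0^+\sim\mathrm{const}\times z^{2\alpha}$ with $\alpha>0$, then
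\begin{equation}\label{eq:rate}
 \limsup_{z\to\infty}\;z^2(1-\eta\Sigma)\le 2/\alpha^2\>,
\end{equation}
and equality is attained. The expansion parameter is therefore $1/(\alpha z)$, which need not be small at GlueX. At $8.7~\mathrm{GeV}$ and $-t=0.2~\mathrm{GeV^2}$, the $\omega$ trajectory gives $\alpha z\simeq8.6$ for $\pi^0$, but only $1.6$ for $a_0^0$.

For a single factorized pole, the beam asymmetries of the two mesons are exactly opposite at equal $t$ and equal $z$, which means different beam energies. At $-t=0.5~\mathrm{GeV^2}$, the mirror partner of $a_0^0$ production at $8.7~\mathrm{GeV}$ is $\pi^0$ production at $3.1~\mathrm{GeV}$.

%---------------------- Consequences -------------------------
The usual Regge models~\cite{Yu,KOT,Gutsche} keep the spin-1 vertices and replace only the propagator. For one such vector Reggeon, the ratio of the right side of Eq.~(\ref{eq:main}) to the left side tends to $\alpha(t)$ instead of 1. The prescription therefore includes a hidden triplet exchange. This does not affect the leading cross section, but it enters $\mathbb{E}$ at the first nonvanishing order. For a $\gamma^\mu$ nucleon coupling and $|\alpha|z\gg1$, removing it gives
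\begin{equation}\label{eq:Elead}
 \mathbb{E}\simeq\frac{\mu^2-t}{2M\nu}
 \quad\longrightarrow\quad
 \mathbb{E}\simeq\frac{\mu^2-t}{2M\nu\,\alpha(t)}\>.
\end{equation}
In particular, $\mathbb{E}$ changes sign beyond the dip.

Table~\ref{tab:1} compares the spin-1 prescription with the strictly natural amplitude of Eq.~(\ref{eq:pole}), which has the same leading behavior. At the wrong-signature point $\alpha=0$, only its subleading terms survive, and
\begin{equation}\label{eq:flip}
 \Sigma=-\eta\,\frac{z^2-1}{z^2+1}\>.
\end{equation}
The sign is opposite to the asymptotic rule, although no unnatural exchange is present. Cuts that fill the dip will dilute this effect, so the table illustrates its size and is not a prediction for the full reaction.

\begin{table}[t]
\caption{$\omega$ exchange with $\gamma^\mu$ coupling at $E_\gamma=8.7~\mathrm{GeV}$, from Eq.~(\ref{eq:poleobs}). We use $\alpha=0.434+0.923\,t$~\cite{KOT}, with $t$ in $\mathrm{GeV^2}$, and $\mu=0.135$ or $0.98~\mathrm{GeV}$.}
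\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{cccrrrr}
 & & & \multicolumn{2}{c}{Spin-1 vertices} & \multicolumn{2}{c}{Strictly natural}\\
 & $-t$ & $z$ & $\Sigma$ & $\mathbb{E}$ & $\Sigma$ & $\mathbb{E}$\\
\hline
$\pi^0$ & 0.2 & 34.5 & 1.00 & 0.01 & 1.00 & 0.05\\
        & 0.4 & 24.6 & 1.00 & 0.03 & 0.92 & 0.38\\
        & 0.8 & 16.7 & 1.00 & 0.05 & 0.99 & $-0.17$\\
$a_0^0$ & 0.2 & 6.29 & $-1.00$ & 0.07 & $-0.96$ & 0.29\\
        & 0.4 & 7.35 & $-1.00$ & 0.09 & $-0.40$ & 0.92\\
        & 0.8 & 7.55 & $-0.99$ & 0.11 & $-0.93$ & $-0.37$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Since natural exchange can itself produce a dip in $\Sigma$, one may ask whether a more general natural amplitude could reconcile SLAC and GlueX. Consider $\pi^0$ production at $-t=0.5~\mathrm{GeV^2}$ between $8.7$ and $10~\mathrm{GeV}$. We leave the natural amplitude arbitrary and make three assumptions:
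\begin{enumerate}
\item[(i)] $d\sigma/dt$ falls no faster than $E_\gamma^{-3}$.
\item[(ii)] The singlet amplitude is a superposition of powers with odd-signature phases and $-1/2\le J\le1/2$. Its real weight changes sign at most once. The $b_1$ pole and the branch points of Ref.~\cite{KOT} all lie in this range of $J$.
\item[(iii)] The triplet amplitude $\tau$ of Eq.~(\ref{eq:tau}) obeys $|\tau|\le\Lambda\sqrt I$. One may take $\Lambda=0$ without triplet exchange, and $\Lambda=|1-\alpha|$ for one Reggeized spin-1 vector.
\end{enumerate}
Then
\begin{equation}\label{eq:slac}
 \sqrt{1-\Sigma_{10}}\le1.21\sqrt{1-\Sigma_{8.7}}+0.009\,(1+\Lambda)\>.
\end{equation}
For $\Lambda\le2$, a value $\Sigma_{8.7}\ge0.95$ forces $\Sigma_{10}\ge0.91$, and $\Sigma_{8.7}\ge0.90$ forces $\Sigma_{10}\ge0.83$. Under these assumptions, no number of natural poles or cuts, however finely tuned, can open a deep dip between the two energies. This extends the finding of Refs.~\cite{KOT,Strak} beyond a particular parametrization. We have not refitted the data, and we assign no statistical significance to the discrepancy.

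%---------------------- Conclusion ---------------------------
\underline{In conclusion}, exchange naturality constrains the energy dependence of $\Sigma$, while its value at any single energy is unrestricted. Equation~(\ref{eq:main}) is a sensitive null test, because an unnatural admixture enters its right side multiplied by $z^2-1$. Equation~(\ref{eq:recoil}) holds for any amount of $b_1$ and $h_1$ exchange, so its violation would establish exchange in the $2^{--}$ family. The difference $\mathbb{T}-\mathbb{P}$, usually associated with that family~\cite{MFS}, does not suffice, since natural--singlet interference also produces it. Equation~(\ref{eq:ineq}) needs no polarized target and applies to each $\eta\pi^0$ partial wave at fixed mass. For the GlueX $a_2(1320)$ data~\cite{GlueX25}, $z$ is only about $2.7$ to $5$. Measurements at further beam energies could test whether the negative reflectivity seen there requires unnatural exchange.

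%---------------------- Appendix -----------------------------
\section{Appendix}

\textit{Frames.} For $\gamma(k)\,p(p)\to\mathrm{meson}(q)\,p(p')$, choose
\begin{gather}
 \Delta=p'-p=(0,0,0,Q)\>,\quad k=\kappa(1,0,0,1)\>,\nonumber\\
 v=(\cosh\xi,-\sinh\xi\cos\phi,-\sinh\xi\sin\phi,0)\>,
\end{gather}
where $v=(p+p')/B$. The condition $q^2=\mu^2$ gives $\kappa=(\mu^2-t)/2Q$, and $k\cdot(p+p')=2M\nu$ gives Eq.~(\ref{eq:z}). The meson is collinear with the photon, so its spin projection $m$ is the Gottfried--Jackson one.

A transverse boost brings $v$ to rest. In this Breit frame, at $\phi=0$, we have $k=\kappa(z,\sinh\xi,0,1)$, and the protons have momenta $(B,0,0,\mp Q)/2$. We define their spin states by boosts along $\hat z$. One more boost along $\hat z$ reaches the laboratory, where
\begin{equation}
 k=\frac{\kappa}{2M}\big(Bz+Q,\;2M\sinh\xi,\;0,\;B+Qz\big)\>.
\end{equation}
This proves Eq.~(\ref{eq:theta}). The usual axes have $\hat Z$ along the beam, $\hat X$ along the transverse meson momentum, and $\hat Y=\hat y$. Hence
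\begin{equation}\label{eq:axes}
 \hat z=\hat Z\cos\theta-\hat X\sin\theta\>,\quad
 \hat x=\hat Z\sin\theta+\hat X\cos\theta\>.
\end{equation}

\textit{Amplitudes.} For photon helicity $+1$, write the nucleon spin matrix as
\begin{equation}
 \mathcal{M}=N+U\>,\quad N=a+ib\sigma_y\>,\quad U=c\sigma_z+d\sigma_x\>.
\end{equation}
Reflection in the reaction plane turns it into $\pm\sigma_y\mathcal{M}\sigma_y=\pm(N-U)$, the amplitude for helicity $-1$ and projection $-m$. Thus $N$ and $U$ are the two reflectivity amplitudes. We normalize them so that
\begin{equation}
 I_m^+=|a|^2+|b|^2\>,\qquad I_m^-=|c|^2+|d|^2\>.
\end{equation}

For an exchange of spin $J$, the meson vertex supplies a symmetric traceless rank-$J$ tensor orthogonal to $\Delta$. Its contraction with $J$ factors of $v$ is a harmonic polynomial. Rotational symmetry about $\hat z$ fixes it, on $v^2=1$, to be
\begin{equation}\label{eq:harm}
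 \Phi\propto e^{i\lambda\phi}\,\sinh^{|\lambda|}\!\xi\;
 \frac{d^{|\lambda|}P_J(z)}{dz^{|\lambda|}}\>,\qquad \lambda=1-m\>.
\end{equation}
Both exchange parities are allowed at this vertex, because the photon helicity is nonzero.

The four $N\bar N$ states of spin $J$ correspond to four nucleon couplings. With $\partial_\mu=\partial/\partial v^\mu$, the natural ones are $\bar u'u\,\Phi$ and $\bar u'\gamma^\mu u\,\partial_\mu\Phi$. The singlet is $\bar u'\gamma_5u\,\Phi$, and the unnatural triplet is $\bar u'\gamma^\mu\gamma_5u\,\partial_\mu\Phi$. In the Breit frame,
\begin{gather}
 \bar u'u=B\>,\quad \bar u'\gamma^0u=2M\>,\quad
 \bar u'\vec\gamma u=iQ\,\vec\sigma\times\hat z\>,\nonumber\\
 \bar u'\gamma_5u=-Q\sigma_z\>,\quad \bar u'\gamma^0\gamma_5u=0\>,\nonumber\\
 \bar u'\vec\gamma_\perp\gamma_5u=B\vec\sigma_\perp\>.
\end{gather}
At $\phi=0$, the derivatives are
\begin{equation}
 (\partial_0,\partial_x,\partial_y,\partial_3)\Phi
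 =\Big(J\Phi,\,-\Phi',\,-\frac{i\lambda\Phi}{\sinh\xi},\,0\Big)\>,
\end{equation}
where a prime on a function means $d/d\xi$. It follows that $a$ is purely natural, $c$ is purely singlet, and
\begin{equation}\label{eq:pot}
 b=f'+\frac{\lambda g}{\sinh\xi}\>,\qquad
 d=g'+\frac{\lambda f}{\sinh\xi}\>.
\end{equation}
Here $f=\sum f_J$ collects the natural exchanges and $g=\sum g_J$ the unnatural triplet ones. Each term has the $\xi$ dependence of Eq.~(\ref{eq:harm}).

Equation~(\ref{eq:pot}) restates the parity mixing of Ref.~\cite{GGLMZ} as a gradient plus a curl. The same device underlies the Debye potentials of optics and the $E$/$B$ separation of microwave background polarization~\cite{KKS}. The operators in it do not contain $J$, so $f$ can be eliminated. Using Legendre's equation,
\begin{equation}\label{eq:tau}
 \tau\equiv(d\sinh\xi)'-\lambda b=\sinh\xi\sum_JJ(J+1)\,g_J\>.
\end{equation}

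For $\lambda\ne0$, we claim that an amplitude can be built without triplet exchange if and only if $\tau=0$, and is natural if and only if $\tau=c=0$. Necessity follows from Eq.~(\ref{eq:tau}), because the integrated condition
\begin{equation}\label{eq:int}
 \big[d\sinh\xi\big]_{\xi_1}^{\xi_2}=\lambda\int_{\xi_1}^{\xi_2}b\,d\xi
\end{equation}
is preserved by uniform limits.

For sufficiency, set $f=d\sinh\xi/\lambda$ and $g=0$, which reproduces $b$ and $d$. As $J\ge|\lambda|$ runs over odd values, or over even values, the polynomials in Eq.~(\ref{eq:harm}) span all polynomials of one parity in $z$. By the Weierstrass theorem in the variable $z^2$, finite sums of them approximate $f$ together with $f'$ uniformly on the interval. The couplings $\bar u'u$ and $\bar u'\gamma_5u$ then approximate the remainder of $a$, and $c$, independently. This proves the claim.

Continuation to complex $J$ changes the Legendre functions but not Eq.~(\ref{eq:pot}). Regge poles and cuts therefore obey the same conditions. Also, the interchange $(a,b)\leftrightarrow(c,d)$ swaps $f$ and $g$, and maps natural amplitudes onto unnatural ones and back.

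\textit{Observables.} Let the meson be spinless, so that $\lambda=1$. In terms of linear photon polarizations, $\mathcal{M}=\mathcal{M}_X+i\mathcal{M}_Y$. Reflection symmetry gives
\begin{equation}
 (\mathcal{M}_X,\mathcal{M}_Y)=
 \begin{cases}(U,-iN)\>,&\eta=+1\>,\\ (N,-iU)\>,&\eta=-1\>.\end{cases}
\end{equation}
Multiplying out the Pauli matrices,
\begin{align}
 N^\dagger N&=NN^\dagger=I_0^++2\,\im(ab^*)\,\sigma_y\>,\nonumber\\
 U^\dagger U&=I_0^-+2\,\im(cd^*)\,\sigma_y\>,\nonumber\\
 UU^\dagger&=I_0^--2\,\im(cd^*)\,\sigma_y\>,\label{eq:prod}\\
 U^\dagger N&=(ac^*-bd^*)\sigma_z+(ad^*+bc^*)\sigma_x\equiv\vec w\cdot\vec\sigma\>,\nonumber\\
 NU^\dagger&=(ac^*+bd^*)\sigma_z+(ad^*-bc^*)\sigma_x\>.\nonumber
\end{align}
Let the beam have circular polarization $p_c$, positive for helicity $+1$, and linear polarization $p_l$ along $\hat X\cos\psi+\hat Y\sin\psi$. The rate is the target expectation value of
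\begin{multline}
 N^\dagger N+U^\dagger U-\eta p_l\cos2\psi\,(N^\dagger N-U^\dagger U)\\
 +2\big(p_c\,\re\vec w+\eta p_l\sin2\psi\,\im\vec w\big)\cdot\vec\sigma\>.
\end{multline}
For target polarization $\vec S$, the observables~\cite{BDS} are defined by writing this rate as $I$ times
\begin{multline}\label{eq:xs}
 1-p_l\Sigma\cos2\psi+S_X(p_c\mathbb{F}-p_l\mathbb{H}\sin2\psi)\\
 +S_Y(\mathbb{T}-\eta p_l\mathbb{P}\cos2\psi)
 +S_Z(p_l\mathbb{G}\sin2\psi-p_c\mathbb{E})\>.
\end{multline}
Comparison gives $I=I_0^++I_0^-$ and
\begin{gather}
 I\Sigma=\eta(I_0^+-I_0^-)\>,\nonumber\\
 I\mathbb{T}=2\,\im(ab^*+cd^*)\>,\quad I\mathbb{P}=2\,\im(ab^*-cd^*)\>,\nonumber\\
 I(\mathbb{F}\hat X-\mathbb{E}\hat Z)=2\,\re\vec w\>,\label{eq:obs}\\
 I(\mathbb{G}\hat Z-\mathbb{H}\hat X)=2\eta\,\im\vec w\>.\nonumber
\end{gather}
The matrix $NN^\dagger+UU^\dagger$ confirms that $\mathbb{P}$ is the recoil polarization for either $\eta$. Projecting on $\hat z$ with Eq.~(\ref{eq:axes}),
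\begin{align}
 I(\mathbb{E}\cos\theta+\mathbb{F}\sin\theta)&=2\,\re(bd^*-ac^*)\>,\label{eq:EF}\\
 I(\mathbb{G}\cos\theta+\mathbb{H}\sin\theta)&=2\eta\,\im(ac^*-bd^*)\>.\label{eq:GH}
\end{align}
The last line of Eq.~(\ref{eq:prod}) and the definition $I\mathbb{D}_{ij}=\frac12\mathrm{Tr}\,\sigma_i(N\sigma_jN^\dagger+U\sigma_jU^\dagger)$ give
\begin{align}
 I\mathbb{K}&=2\,\re(ac^*+bd^*)\>,\nonumber\\
 I(\mathbb{D}_{xx}-\mathbb{D}_{zz})&=2(|d|^2-|c|^2)\>.\label{eq:rec}
\end{align}
At fixed $z$ and $t$, none of these formulas contains $\mu$. For one factorized pole, the meson vertex only rescales $(a,b,c,d)$. This proves the mirror statement in the text.

\textit{Proof of item 2.} From the definition of $\tau$,
\begin{equation}\label{eq:key}
 \frac{d}{dz}\Big[(z^2-1)|d|^2\Big]=2\,\re\big[(b+\tau)d^*\big]\>.
\end{equation}
By Eqs.~(\ref{eq:obs})--(\ref{eq:rec}), the left side of Eq.~(\ref{eq:recoil}) is $4\,\re(bd^*)/I$, and its square bracket is $4(z^2-1)|d|^2$. So Eq.~(\ref{eq:recoil}) is equivalent to $\re(\tau d^*)=0$, which holds when $\tau=0$.

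Conversely, let $\re(\tau d^*)=0$ and $d\ne0$. Multiplying the amplitude by $e^{i\beta(\xi)}$ changes no observable and sends $\tau$ to $e^{i\beta}(\tau+i\beta'd\sinh\xi)$. The choice $\beta'=i\tau/(d\sinh\xi)$ is real and makes this vanish.

\textit{Proof of item 1.} The interchange $(a,b)\leftrightarrow(c,d)$ preserves $I$, $\mathbb{T}$, $\mathbb{E}$, and $\mathbb{F}$, and reverses $\Sigma$, $\mathbb{P}$, $\mathbb{G}$, and $\mathbb{H}$. It is therefore enough to treat $n=+1$. If $c=0$, then $\mathbb{P}=\mathbb{T}$ and $I(1-\eta\Sigma)=2|d|^2$. By Eqs.~(\ref{eq:EF}) and (\ref{eq:key}), Eq.~(\ref{eq:main}) is then equivalent to $\re(\tau d^*)=0$. This proves the direct statement. Inserting $b=(d\sinh\xi)'$ and $d=|d|e^{i\delta}$ in Eq.~(\ref{eq:GH}) gives Eq.~(\ref{eq:phase}).

Conversely, $\mathbb{P}=\mathbb{T}$ implies $U^\dagger U=I_0^-$, and $\eta\Sigma<1$ implies $I_0^->0$. Then
\begin{equation}
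 V=\frac{U\sigma_x}{\sqrt{I_0^-}}=\frac{d+ic\sigma_y}{\sqrt{I_0^-}}
\end{equation}
is unitary and commutes with $\sigma_y$. Replace $(N,U)$ by $(V^\dagger N,V^\dagger U)$. This preserves their form and the products $N^\dagger N$, $U^\dagger U$, and $U^\dagger N$, and hence all eight observables. The new amplitude has $c=0$ and $d\ne0$. Equation~(\ref{eq:main}) now gives $\re(\tau d^*)=0$, and the phase $\beta$ above makes the amplitude natural.

For uniqueness, the observables fix $|d|$, $ad^*=w_x$, and $bd^*=-w_z$. Equation~(\ref{eq:phase}) fixes $\delta$ up to a constant.

\textit{Proof of item 3.} For natural exchange, $|d|=\sqrt{I_m^-}$ and $|b|\le\sqrt{I_m^+}$. The triangle inequality applied to Eq.~(\ref{eq:int}) gives Eq.~(\ref{eq:ineq}). Applied to the vectors $(d_m)$ and $(b_m)$, with $|\lambda|\le\ell+1$, it gives the summed version. For $\lambda=0$, Eq.~(\ref{eq:pot}) gives $d=0$.

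For the converse, take $c=0$, $d=\sqrt{I_m^-}$, and $b=(d\sinh\xi)'/\lambda$. The limit $\xi_2\to\xi_1$ of Eq.~(\ref{eq:ineq}) gives $b^2\le I_m^+$, so we may set $a=\sqrt{I_m^+-b^2}$. This amplitude is natural and has the required intensities.

Under the hypothesis of Eq.~(\ref{eq:rate}), the integral in Eq.~(\ref{eq:ineq}) is $[1+o(1)]\sqrt{I_0^+}/\alpha$. Since $1-\eta\Sigma\le2I_0^-/I_0^+$, Eq.~(\ref{eq:rate}) follows. The choice $a=0$, $f=z^\alpha$ gives equality.

\textit{One Reggeon.} A spin-1 vector exchange has $f\propto\sinh\xi$, so $b=zd$. Multiplying the whole amplitude by $z^{\alpha-1}$ preserves this ratio and produces
\begin{equation}
 \tau=(\alpha-1)(1-z^{-2})\,b\>.
\end{equation}
By Eq.~(\ref{eq:key}), the ratio of the two sides of Eq.~(\ref{eq:main}) is $\alpha+(1-\alpha)/z^2$. Using $s^{\alpha-1}$ gives the same limit.

For a $\gamma^\mu$ coupling, this model amplitude is $(a,b,d)\propto z^{\alpha-1}(2M\sinh\xi,-Qz,-Q)$. Include the usual residue zero as a factor $\alpha$. The choice $f=-Qz^{\alpha-1}\sinh\xi$, $g=c=0$ then gives a natural amplitude with the same leading $a$ and $b$:
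\begin{gather}
 (a,b,d)=z^{\alpha-1}\big(2M\alpha\sinh\xi,\,-Q\zeta,\,-Q\big)\>,\nonumber\\
 \zeta=\alpha z+(1-\alpha)/z\>.\label{eq:pole}
\end{gather}
Other choices of natural daughters at $\alpha-2,\alpha-4,\dots$ change $f$ at relative order $z^{-2}$. From Eq.~(\ref{eq:obs}), $\mathbb{G}=\mathbb{H}=0$ and
\begin{gather}
 \eta\Sigma=1-\frac{2Q^2}{L}\>,\quad L=4M^2\alpha^2(z^2-1)+Q^2(\zeta^2+1)\>,\nonumber\\
 \mathbb{E}=\frac{2Q\,[\,Q\zeta(B+Qz)+4M^2\alpha(z^2-1)\,]}{(Bz+Q)\,L}\>.\label{eq:poleobs}
\end{gather}
Setting $\alpha=1$ in Eq.~(\ref{eq:poleobs}) gives the spin-1 asymmetries. Large $z$ gives Eq.~(\ref{eq:Elead}), and $\alpha=0$ gives Eq.~(\ref{eq:flip}).

\textit{Proof of Eq.~(\ref{eq:slac}).} Assumption (ii) means that, up to a constant phase,
\begin{equation}
 c=\sinh\xi\int_{-1/2}^{1/2}d\varrho(J)\,(-i\nu)^{J-1}\>,
\end{equation}
where $\varrho$ is a finite real measure. Let $J_0$ be the point where it changes sign, or $J_0=-1/2$ if it does not. Put $x=J-J_0\in[-1,1]$, and choose the overall sign so that $d\tilde\varrho=x\nu^xd\varrho\ge0$. For $A=\int d\varrho\,(-i\nu)^x$, define
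\begin{align}
 \dot A&\equiv\nu\frac{dA}{d\nu}=\int d\tilde\varrho\;e^{-i\pi x/2}\>,\nonumber\\
 \Gamma&\equiv-\im A=\int d\tilde\varrho\;\frac{\sin(\pi x/2)}{x}\>.
\end{align}
If $\tilde\varrho=0$, then $A$ is constant and Eq.~(\ref{eq:cgrow}) below is immediate. Otherwise $\Gamma>0$, and $1/A$ lies on the circle with center $i/2\Gamma$ and radius $1/2\Gamma$. Hence
\begin{align}
 \re\frac{\dot A}{A}&\le\frac{|\dot A|-\im\dot A}{2\Gamma}
 \le\frac{1}{2\Gamma}\int d\tilde\varrho\,\Big(1+\sin\frac{\pi x}{2}\Big)\nonumber\\
 &\le\max_x\left[\frac x2+\frac{x}{2\sin(\pi x/2)}\right]\>,
\end{align}
where the maximum is over $-1/2-J_0\le x\le1/2-J_0$. The last term in the bracket is even and convex. It equals $1/\pi$ at $x=0$ and $1/2$ at $|x|=1$, so it is at most $1/\pi+|x|/2$. The maximum is therefore at most $1/2-J_0+1/\pi$. Since $|c|=\nu^{J_0-1}|A|\sinh\xi$, integration from $\nu_1$ to $\nu_2>\nu_1$ gives
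\begin{equation}\label{eq:cgrow}
 |c_2|\le r|c_1|\>,\qquad
 r=\frac{\sinh\xi_2}{\sinh\xi_1}\Big(\frac{\nu_2}{\nu_1}\Big)^{1/\pi-1/2}\>.
\end{equation}
Integrating the definition of $\tau$ and using (iii),
\begin{equation}
 |d_2|\le|d_1|+\epsilon\,(1+\Lambda)\max\sqrt I\>,\quad
 \epsilon=\frac{\xi_2-\xi_1}{\sinh\xi_2}\>.
\end{equation}
At $8.7$ and $10~\mathrm{GeV}$, we have $\nu=8.562$ and $9.862~\mathrm{GeV}$, and $z=21.86$ and $25.18$. Thus $1<r<1.124$ and $\epsilon<0.0057$. Assumption (i) gives $\max\sqrt I<1.073\sqrt{I(\xi_2)}$. The triangle inequality for the vector $(|c|,|d|)$, whose length is $\sqrt{I(1-\Sigma)/2}$, now yields
\begin{equation}
 \sqrt{1-\Sigma_{10}}\le1.073\Big[r\sqrt{1-\Sigma_{8.7}}+\sqrt2\,\epsilon\,(1+\Lambda)\Big]\>,
\end{equation}
which implies Eq.~(\ref{eq:slac}).

%---------------------- REFERENCES ---------------------------
\end{document}
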